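# A short proof of the singular limit for the biharmonic combustion problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Karakhanyan and Valdinoci proved that minimizers of a singularly perturbed biharmonic energy converge to minimizers of a free boundary problem. We give a one-page proof, in which all uniform regularity comes from comparison with a single bump function. It needs no biharmonic replacement, Campanato iteration, John–Nirenberg inequality or Calderón–Zygmund theory. We also give a short proof of their planar monotonicity formula. Two separate complements show that their assertion of convergence "in BMO" holds weak-\* up to the boundary and is false in norm.

## 1. Results

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain and $u_0\in W^{2,2}(\Omega)$. Put $X=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ and $\mathcal A=u_0+X$. Let $\beta\ge0$ be smooth, supported in $[0,1]$, with integral $1$. For $0<\varepsilon\le1$ set

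$$\beta_\varepsilon(t)=\varepsilon^{-1}\beta(t/\varepsilon),\qquad \mathcal B_\varepsilon(t)=\int_0^t\beta_\varepsilon,$$

$$J_\varepsilon[v]=\int_\Omega|\Delta v|^2+\mathcal B_\varepsilon(v),\qquad J[v]=\int_\Omega|\Delta v|^2+\chi_{\{v>0\}}.$$

Minimizers of $J_\varepsilon$ solve

$$2\Delta^2u=-\beta_\varepsilon(u).\tag{1}$$

Solutions of (1) are smooth in $\Omega$. We write $\operatorname{avg}_B$ for the mean over $B$, and $[f]_{BMO(D)}$ for the supremum of $\operatorname{avg}_B|f-\operatorname{avg}_Bf|$ over balls $B\subset D$.

The main theorem is [DKV1, Theorem 1.1].

**Theorem 1.** *Let $u^\varepsilon$ minimize $J_\varepsilon$ in $\mathcal A$. Every sequence $\varepsilon\to0$ has a subsequence along which, for some $u\in\mathcal A$:*

1. *$u^\varepsilon\to u$ in $C^{1,\alpha}_{\rm loc}(\Omega)$ for every $\alpha\in(0,1)$;*
2. *$u^\varepsilon\to u$ in $W^{2,p}_{\rm loc}(\Omega)$ for every $p<\infty$;*
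3. *for every open $D\Subset\Omega$, the Hessians $D^2u^\varepsilon$ converge weak-\* in $BMO(D)$ to $D^2u$, and hence so do the Laplacians to $\Delta u$;*
4. *$u$ minimizes $J$ in $\mathcal A$.*

Weak-\* convergence here amounts to boundedness in BMO together with convergence in distributions. The uniform $L^\infty$ bound assumed in [DKV1] is not needed.

In [DKV1], item 3 reads "$\Delta u^\varepsilon\to\Delta u$ in BMO", with no topology specified. The argument there supplies a uniform local BMO bound, which gives the meaning above. We also settle the two stronger readings. Global weak-\* convergence is true (Proposition 3). Norm convergence is false in general, even locally (Theorem 4).

The other principal result is [DKV1, Theorem 1.3].

**Theorem 2.** *Let $n=2$ and $B_\tau\Subset\Omega$. Let $u$ solve (1), with $u(0)=0$ and $\nabla u(0)=0$. Then*

$$\begin{aligned}E(r)={}&\int_{\partial B_r}\Big(\frac{u_r\Delta u}{2r^2}-\frac{5u_r^2}{2r^3}-\frac{u\Delta u}{r^3}+\frac{6uu_r}{r^4}+\frac{u_\theta u_{\theta r}}{r^4}-\frac{4u^2}{r^5}-\frac{3u_\theta^2}{2r^5}\Big)\\&+\frac1{4r^2}\int_{B_r}\big(|\Delta u|^2+\mathcal B_\varepsilon(u)\big)-\frac12\int_0^r\frac{d\rho}{\rho^3}\int_{B_\rho}u\beta_\varepsilon(u)\end{aligned}$$

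*is bounded and nondecreasing on $(0,\tau)$, and*

$$E'(r)=\frac1{r^2}\int_{\partial B_r}\Big(\frac{u_{\theta r}}r-\frac{2u_\theta}{r^2}\Big)^2+\Big(u_{rr}-\frac{3u_r}r+\frac{4u}{r^2}\Big)^2.\tag{2}$$

This statement corrects two slips in the arXiv text of [DKV1].

- The first square is printed there with $u_r$ in place of $u_\theta$. For the solution $u=-|x|^2$, that would contradict the boundedness of $E$. The companion paper [DKV2] has $u_\theta$.
- The last term of $E$ is printed with coefficient $+1$. Equation (1) gives $-\frac12$.

### Earlier proofs and what is new

The proof of Theorem 1 in [DKV1] imports its main estimate from the proof of the BMO theorem in [DKV2]. Related BMO estimates were later proved by Grunau and Müller [GM], Lamboley and Nahon [LN], and De Philippis, Hirsch and Nahon [DHN]. The established method compares the minimizer with its biharmonic replacement and iterates an oscillation decay inequality. John–Nirenberg then gives $L^p$ bounds. When the estimate is made on $\Delta u$, Calderón–Zygmund theory is also needed to reach the Hessian.

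Our simplification is to estimate the right side of (1) first, using its sign. One bump function bounds its mass in a ball by $Cr^{n-2}$. Fubini's theorem turns this into

$$\operatorname{avg}_{B_r}|D^3u^\varepsilon|\le C/r.$$

By Poincaré's inequality, this gives both the BMO bound and strong $W^{2,p}$ convergence. The capacity argument of [DKV1] is replaced by the standard argument for an increasing family of functionals.

The tools are classical. Representation by the biharmonic fundamental solution was used by Caffarelli and Friedman [CF]. Müller [M] used it to get third derivatives for the planar limit problem, while quoting the BMO bound from [DKV2]. The link between growth conditions on a measure and BMO bounds for its potential is familiar from Adams [A].

Theorem 2 is proved in [DKV1] through a domain variation identity, a limit of cutoffs and two auxiliary integral identities. In [LN] the computation is reorganized for minimizers of a related nonsmooth functional, again through inner variations. Since solutions of (1) are smooth, we can instead differentiate the rescaled energy, as [DDWW] do for another fourth order equation. In the usual logarithmic coordinates, Green's formula and one product expansion then suffice.

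Sections 2 and 3 contain the complete proofs of Theorems 1 and 2. They do not use Sections 4 and 5.

## 2. Proof of Theorem 1

Constants $C$ do not depend on $\varepsilon$. Put $\mu=\frac12\beta_\varepsilon(u^\varepsilon)\ge0$, so that $\Delta^2u^\varepsilon=-\mu$.

**Step 1: the limit is a minimizer.** Since $0\le\mathcal B_\varepsilon\le\chi_{(0,\infty)}$,

$$J_\varepsilon[u^\varepsilon]\le J_\varepsilon[v]\le J[v]\qquad\text{for all }v\in\mathcal A.$$

As $\|\Delta\cdot\|_{L^2}$ is an equivalent norm on $X$, the family $u^\varepsilon$ is bounded in $W^{2,2}(\Omega)$. A subsequence converges weakly and almost everywhere to some $u\in\mathcal A$. Almost everywhere on $\{u>0\}$ we have $\mathcal B_\varepsilon(u^\varepsilon)=1$ eventually. Fatou's lemma and weak lower semicontinuity give $J[u]\le\liminf J_\varepsilon[u^\varepsilon]\le J[v]$. This proves item 4.

**Step 2: one competitor.** Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta\ge\chi_{B_1}$. If $B_{2r}(z)\subset\Omega$, take $\phi(x)=r^2\zeta((x-z)/r)$. Since $0\le\mathcal B_\varepsilon\le1$,

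$$0\le J_\varepsilon[u^\varepsilon+\phi]-J_\varepsilon[u^\varepsilon]\le-2\int\mu\phi+\int|\Delta\phi|^2+|B_{2r}|.$$

The last two terms are at most $Cr^n$. Hence

$$\int_{B_r(z)}\mu\le Cr^{n-2}.\tag{3}$$

**Step 3: third derivatives.** Let $K\subset\Omega$ be compact, $R=\frac18\operatorname{dist}(K,\partial\Omega)$, $z\in K$ and $r\le R$. Let $\Gamma$ be the standard fundamental solution of $\Delta^2$. In every dimension, $|D^3\Gamma(x)|\le C|x|^{1-n}$.

The function $u^\varepsilon+\Gamma*(\mu\chi_{B_{2R}(z)})$ is biharmonic in $B_{2R}(z)$. It is bounded in $L^1(B_{2R}(z))$ by Step 1 and (3), so its third derivatives are bounded on $B_R(z)$. Thus

$$|D^3u^\varepsilon(x)|\le C+C\int_{B_{2R}(z)}|x-y|^{1-n}\mu(y)\,dy\qquad\text{for }x\in B_R(z).$$

The mean of $|x-y|^{1-n}$ over $x\in B_r(z)$ is at most $C(r+|y-z|)^{1-n}$. Splitting the $y$-integral into dyadic annuli and using (3), we get

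$$\operatorname{avg}_{B_r(z)}|D^3u^\varepsilon|\le C+C\sum_{j\ge0,\ 2^jr<4R}(2^jr)^{1-n}(2^jr)^{n-2}\le\frac Cr.\tag{4}$$

In particular, $D^3u^\varepsilon$ is bounded in $L^1_{\rm loc}(\Omega)$.

**Step 4: convergence.** Write

$$f=D^2u^\varepsilon,\qquad f_r(z)=\operatorname{avg}_{B_r(z)}f,\qquad g_r(z)=r\operatorname{avg}_{B_r(z)}|Df|.$$

By (4), $g_r\le C$ on $K$. By Fubini, $\int_Kg_r\le Cr$. Hence $\|g_r\|_{L^p(K)}\le Cr^{1/p}$. Poincaré's inequality gives

$$\operatorname{avg}_{B_r(z)}|f-f_r(z)|\le Cg_r(z)\le C.\tag{5}$$

Balls of radius larger than $R$ are controlled by the $L^2$ bound, so item 3 follows.

Inequality (5) also gives $|f_{r/2}-f_r|\le Cg_r$. Summing over the radii $r,r/2,r/4,\dots$ yields

$$\|f-f_r\|_{L^p(K)}\le C_p\,r^{1/p},$$

uniformly in $\varepsilon$. For fixed $r$, weak $L^2$ convergence makes $f_r$ converge pointwise and boundedly on $K$ along our subsequence. Therefore $D^2u^\varepsilon$ is Cauchy in $L^p(K)$. With the Sobolev embeddings, this proves items 2 and 1. ∎

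## 3. Proof of Theorem 2

Put $t=\log r$ and $u=r^2v(t,\theta)$. Then

$$u_r=r(2v+v_t),\qquad w:=\Delta u=v_{tt}+4v_t+4v+v_{\theta\theta}.$$

Below, unmarked integrals are over $\theta\in[0,2\pi]$. Substitution shows that the boundary integral in $E$ equals $\int(\frac12wv_t-P)$, where

$$P=\tfrac52v_t^2+4vv_t+2v^2-v_\theta v_{t\theta}-\tfrac12v_\theta^2.$$

It also turns (2) into $dE/dt=\int(v_{t\theta}^2+v_{tt}^2)$.

Let $U(x)=r^{-2}u(rx)$, and set

$$I=\int_{B_1}|\Delta U|^2+\mathcal B_\varepsilon(r^2U),\qquad Q=r^{-2}\int_{B_r}u\beta_\varepsilon(u).$$

Then

$$E=\int\big(\tfrac12wv_t-P\big)+\tfrac14I-\tfrac12\int_{-\infty}^tQ.$$

We have $\partial_t(r^2U)=r^2(U_t+2U)$ and $r^2\beta_\varepsilon(r^2U)=-2\Delta^2U$. Green's formula gives

$$I_t-2Q=2\int_{B_1}\big(\Delta U\,\Delta U_t-U_t\,\Delta^2U\big)=2\int\big(w(2v_t+v_{tt})-v_tw_t\big).$$

The terms containing $w_t$ therefore cancel in $dE/dt$, leaving

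$$\frac{dE}{dt}=\int\big(w(v_t+v_{tt})-P_t\big).$$

Now expand the product:

$$(v_{tt}+4v_t+4v)(v_t+v_{tt})=v_{tt}^2+\partial_t\big(\tfrac52v_t^2+4vv_t+2v^2\big),$$

$$\int v_{\theta\theta}(v_t+v_{tt})=\int\Big(v_{t\theta}^2-\partial_t\big(v_\theta v_{t\theta}+\tfrac12v_\theta^2\big)\Big).$$

The exact derivatives add up to $P_t$. This proves (2).

Finally, $|u|\le Cr^2$, $|\nabla u|\le Cr$ and $|D^2u|\le C$ on $B_\tau$, with $C$ depending on $u$. So every term of $E$ is well defined and bounded. ∎

## 4. Complement: BMO up to the boundary

**Proposition 3.** *For minimizers $u^\varepsilon$, the functions $\Delta u^\varepsilon$, extended by zero, are bounded in $BMO(\mathbb R^n)$. Hence they converge weak-\* in $BMO(\mathbb R^n)$ along the subsequence of Theorem 1. If $u_0$ is bounded, then $\sup_\varepsilon\|u^\varepsilon\|_{L^\infty(\Omega)}<\infty$.*

We use the classical bound $|\nabla_yG_\Omega(x,y)|\le C|x-y|^{1-n}$ for the Dirichlet Green function of the Laplacian on a smooth bounded domain. See [W] for $n\ge3$; the bound is also standard for $n\le2$. We extend $G_\Omega(x,\cdot)$ by zero.

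*Proof.* Let $w=\chi_\Omega\Delta u^\varepsilon$. For $\phi\in X$ and all real $t$, minimality gives

$$2t\int w\Delta\phi+t^2\|\Delta\phi\|_2^2+|\{\phi\ne0\}|\ge0.$$

Taking the discriminant,

$$\Big|\int w\Delta\phi\Big|\le\|\Delta\phi\|_2\,|\{\phi\ne0\}|^{1/2}.\tag{6}$$

Take any ball $B$, and translate so that $B=B_r$. It suffices to bound $\int wa$ when $\int a=0$ and $|a|\le\chi_B/|B|$. Solve $\Delta\phi=a$ in $\Omega$ with $\phi\in X$. Poincaré's inequality for $G_\Omega(x,\cdot)$ gives

$$|\phi(x)|\le Cr\operatorname{avg}_{y\in B}|x-y|^{1-n}\le Cr(r+|x|)^{1-n}.$$

Put $r_j=2^jr$. Take a standard dyadic partition of unity $(\eta_j)_{j\ge0}$, with $\eta_0$ supported in $B_{2r}$ and $\eta_j$ in $\{r_j/2\le|x|\le2r_j\}$ for $j\ge1$. On a fixed relative enlargement of the support of $\eta_j$,

$$|\phi|+r_j^2|\Delta\phi|\le C2^{-j}r_j^{2-n}.$$

Caccioppoli's inequality holds up to $\partial\Omega$, since $\phi$ vanishes there. It yields $\|\Delta(\eta_j\phi)\|_2\le C2^{-j}r_j^{-n/2}$. Applying (6) to each $\eta_j\phi$ gives $|\int wa|\le C\sum_j2^{-j}\le C$.

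For the last assertion, let $h$ be the harmonic function in $\mathcal A$. By John–Nirenberg and the global $W^{2,p}$ estimate, $u^\varepsilon-h$ is bounded in $W^{2,p}(\Omega)$ for all finite $p$, and hence in $L^\infty(\Omega)$. Also $\|h\|_\infty\le\|u_0\|_\infty$. ∎

## 5. Complement: convergence in BMO norm fails

**Theorem 4.** *For every sufficiently large $n$ there are a smooth bounded domain $\Omega\supset\overline{B_{1/2}}$, a datum $u_0\in C^2(\overline\Omega)$ and an admissible $\beta$ with the following property. Every family of minimizers $u^\varepsilon$ is uniformly bounded and converges to $u=u_0$ in $W^{2,2}(\Omega)$, but*

$$\liminf_{\varepsilon\to0}\,[\Delta u^\varepsilon-\Delta u]_{BMO(B_{1/2})}>0.$$

We make no claim about norm convergence in low dimensions.

We construct a strict minimizer of $J$ with an isolated quadratic zero. Near that zero, the right side of (1) stays active at scale $\sqrt\varepsilon$.

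Write $r=|x|$, $s=r^{2-n}$, $t=r^n-1$, $S=\partial B_1$ and $\Sigma=\{|t|\le\frac15\}$. In Steps 1–3, $n$ is large and the constants $c,C>0$ are **independent of $n$**.

**Step 1: a radial model.** Let $V$ be the radial $C^2$ function that vanishes in $B_1$ and solves $\Delta V=-8n(1-s)_+$. On the ball $B'=\{s>\frac23\}$ put

$$U_*=r^2+\min(s,2)-2+V.$$

Off the sphere $\{s=2\}$ we have $\Delta U_*=2n-8n(1-s)_+$. This changes sign transversally at $s=\frac34$.

On radial functions, $\Delta=n^2\partial_t(r^{2n-2}\partial_t)$. So, as functions of $t\in[-\frac14,1]$, we have $V\to0$ and $U_*\to-t/(1+t)$ in $C^2$ as $n\to\infty$. Together with the explicit formula inside $B_1$, this gives

$$\partial_tU_*\le-c\ \text{ and }\ |\partial_t^2U_*|\le C\ \text{ on }\Sigma,\qquad |U_*|\ge cr^2\ \text{ on }B'\setminus\Sigma.\tag{7}$$

**Step 2: replacing the source on $\{s=2\}$ by holes.** Put

$$A=(1-|x|^2)(1-|p|^2),\qquad q=\sqrt{|x-p|^2+A}=|p|\,\big|x-p/|p|^2\big|,$$

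$$G(x,p)=|x-p|^{4-n}-q^{4-n}-\tfrac{n-4}2Aq^{2-n},\qquad H=\frac{\Delta_pG}{8-2n}.$$

Up to a constant factor, $G$ is Boggio's Green function [GGS]. The properties we need can be read from the formula. For $p\in\{s=2\}$, the functions $G-|x-p|^{4-n}$ and $H-|x-p|^{2-n}$ are smooth and biharmonic in $x$ near $\overline{B'}$. Near $S$, Taylor expansion gives $G=O(A^2)$. Hence $G$, $H$ and their $x$-gradients vanish for $x\in S$.

By Newton's theorem, the mean of $H$ over $p\in\{s=2\}$ has the form $\min(s,2)+a+br^2$. The conditions on $S$ determine $a$ and $b$, and give

$$U_*=\tfrac{n-4}2(1-r^2)+V+\operatorname{avg}_pH(\cdot,p).$$

Choose sets $\{p_1,\dots,p_N\}\subset\{s=2\}$ that are symmetric under $p\mapsto-p$ and equidistribute as $N\to\infty$. For $\delta>0$ define

$$U=\tfrac{n-4}2(1-r^2)+V+\frac1N\sum_j\big(mH(\cdot,p_j)+\delta G(\cdot,p_j)\big).$$

Since $H(0,p)=-\frac{n-4}2$, we can choose $m=1+O(\delta)$ so that $U(0)=0$. By symmetry, $\nabla U(0)=0$.

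Take $N$ large and then $\delta$ small. Away from $\{s=2\}$, the difference $U-U_*$ is as small as we wish in any fixed $C^k$ norm. In particular, $U$ has a nondegenerate minimum at $0$. Near $\{s=2\}$ we still have $U\ge U_*-o(1)$ uniformly: truncate the positive singular kernels at a large height and use equidistribution. Thus $U$ satisfies (7), with new absolute constants.

Let $\Omega=\{x\in B'\setminus\{p_1,\dots,p_N\}:\Delta U(x)>0\}$. By transversality, its outer boundary is a smooth perturbation of $\{s=\frac34\}$. Near $p_j$,

$$\Delta U=F_j-\frac{(2n-8)\delta}N|x-p_j|^{2-n},$$

where $F_j\ge n$ is smooth, with bounds uniform in small $\delta$. The function $F_j|x-p_j|^{n-2}$ has positive derivative along rays from $p_j$ in a fixed small punctured ball. So exactly one small smooth hole is removed around each $p_j$.

Hence $\Omega$ is a smooth domain with

$$\overline{B_{3/4}}\cup\{|t|\le\tfrac14\}\subset\Omega\subset B_2.$$

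The function $\Delta U$ is Lipschitz on $\overline\Omega$ and vanishes on $\partial\Omega$. Moreover,

$$\Delta^2U=-8n(n-2)\,\mathcal H^{n-1}|_S\ \text{ in }\Omega,\qquad U=0\ \text{ and }\ U_r=4-n\ \text{ on }S.$$

Set $u=u_0=\lambda U$, where $\lambda=(16n(n-2)(n-4))^{-1/2}$, and put $\kappa=\lambda(n-4)$. Integration by parts gives

$$2\int_\Omega\Delta u\,\Delta\phi=-\frac1\kappa\int_S\phi\qquad\text{for all }\phi\in X.\tag{8}$$

**Step 3: strict minimality.** Let $\phi\in X$, $b\in\mathbb R$ and $\psi=\phi-b$. Define $\mathcal R$ by

$$|\{u+\psi>0\}|-|\{u>0\}|=\frac1\kappa\int_S\psi+\mathcal R.$$

On a radial segment of $\Sigma$, parametrized by $t$, put $\Psi=\psi/\lambda$ and $\ell=\|\Psi\|_{C^1}$. Adding $\Psi$ to $U$ changes the length of the positivity set by

$$\frac{\Psi}{|U_t|}\Big|_{t=0}+O(\ell^2).$$

Indeed, for small $\ell$, (7) shows that $U+\Psi$ is decreasing with a single zero at $t=O(\ell)$, and Taylor's formula locates that zero. For $\ell\ge c$ the claim is trivial.

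Now use $\ell^2\le C\int(\Psi^2+\Psi_t^2+\Psi_{tt}^2)\,dt$ and $dx=\frac1n\,dt\,d\mathcal H^{n-1}|_S$. Outside $\Sigma$, a change of sign requires $|\psi|\ge c\lambda r^2$. Since $\lambda^{-2}\le16n^3$, we obtain

$$|\mathcal R|\le Cn^3\Big(\int_\Omega\frac{\psi^2}{r^4}+\int_\Sigma\frac{|\nabla\phi|^2}{n^2}+\int_\Sigma\frac{|D^2\phi|^2}{n^4}\Big).\tag{9}$$

Hardy's inequality $\|\phi/r\|_2\le\frac2{n-2}\|\nabla\phi\|_2$ and the bound $\|\nabla\phi\|_2^2\le\|\phi\|_2\|\Delta\phi\|_2$ give

$$n^2\|\phi\|_2+n\|\nabla\phi\|_2\le C\|\Delta\phi\|_2.$$

Choose $\eta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $B_{1/2}\cup\Sigma$, with $|\nabla\eta|\le Cn$ and $|\Delta\eta|\le Cn^2$. Rellich's inequality is the first inequality in

$$\tfrac{n(n-4)}4\|\eta\phi/r^2\|_2\le\|\Delta(\eta\phi)\|_2=\|D^2(\eta\phi)\|_2\le C\|\Delta\phi\|_2.$$

So (9) gives $|\mathcal R|\le\frac Cn\|\Delta\phi\|_2^2+C_nb^2$. Fix $n$ with $C/n\le\frac12$. By (8), with $\Lambda=\mathcal H^{n-1}(S)/\kappa$,

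$$\Big|J[u+\phi-b]-J[u]+\Lambda b-\|\Delta\phi\|_2^2\Big|\le\tfrac12\|\Delta\phi\|_2^2+C_nb^2.\tag{10}$$

From now on, constants may depend on $n$, $\Omega$ and $u$, but not on $\beta$ or $\varepsilon$.

Put $\phi=u^\varepsilon-u$ and $\sigma^2=\int\tau^2\beta(\tau)\,d\tau$. Note that

$$J_\varepsilon[v]=\int\beta(\tau)\,J[v-\varepsilon\tau]\,d\tau.$$

Apply (10) to both sides of $J_\varepsilon[u+\phi]\le J_\varepsilon[u]$. The terms containing $\Lambda$ cancel, and

$$\|\Delta\phi\|_2\le C\sigma\varepsilon.\tag{11}$$

Thus $u^\varepsilon\to u$ in $W^{2,2}(\Omega)$. The convergence is locally uniform by Theorem 1, and the family is uniformly bounded by Proposition 3.

**Step 4: concentration at the origin.** Let $\nu=\frac12\beta_\varepsilon(u^\varepsilon)\chi_{B_{1/2}}$, so that $\Delta^2\phi=-\nu$ in $B_{1/2}$. Since $u\ge cr^2$ there, $\nu$ is supported in $B_{1/8}$ for small $\varepsilon$.

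As $n>4$, the fundamental solution $\Gamma$ is a positive multiple of $r^{4-n}$. Put $Z=\Gamma*\nu\ge0$ and $M=\sup Z$. Testing with a fixed cutoff and using (11) gives $\int\nu\le C\sigma\varepsilon$. The biharmonic function $\phi+Z$ therefore has $L^1(B_{1/2})$ norm at most $C\sigma\varepsilon$. Fix $\beta$ positive on $(0,1)$, with $\sigma$ so small that

$$|\phi+Z|\le\varepsilon/8\quad\text{on }B_{1/8}.\tag{12}$$

On the support of $\nu$ we have $u^\varepsilon\le\varepsilon$, so $u\le2\varepsilon+M$ there. This support thus lies in a ball $B_L$ with $L^2=C(\varepsilon+M)$.

Let $\gamma=[\Delta\phi]_{BMO(B_{1/2})}$. Test $\Delta^2\phi=-\nu$ with a bump function at scale $\rho$, subtracting from $\Delta\phi$ its mean. This gives $\int_{B_\rho(x)}\nu\le C\gamma\rho^{n-2}$ for $\rho\le\frac1{16}$, and then for all $\rho$ by covering the support. Consequently,

$$M\le C\gamma\int_0^\infty\min(\rho,L)^{n-2}\rho^{3-n}\,d\rho\le C\gamma(\varepsilon+M).$$

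Either $\gamma$ exceeds a fixed positive constant, or $M\le\varepsilon/8$. In the second case, $L^2\le C\varepsilon$, and (12) gives $|u^\varepsilon-u|\le\varepsilon/4$ on $B_{1/8}$.

Since the minimum of $u$ at $0$ is nondegenerate, the set $B_{1/8}\cap\{\varepsilon/3\le u\le2\varepsilon/3\}$ has measure at least $c\varepsilon^{n/2}$. On this set, $u^\varepsilon/\varepsilon\in[\frac1{12},\frac{11}{12}]$. Therefore

$$c\,\varepsilon^{n/2-1}\min_{[1/12,\,11/12]}\beta\ \le\ \int\nu\ \le\ C\gamma L^{n-2}\ \le\ C\gamma\,\varepsilon^{n/2-1}.$$

In both cases $\gamma$ is bounded below by a positive constant independent of $\varepsilon$. ∎
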